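# R-matrices, Hamiltonians and energies for all highest weight gl(n) spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frassek, Łukowski, Meneghelli and Staudacher found closed formulas for the R-matrix and Hamiltonian of gl(n) spin chains in rectangular representations, and proposed an energy formula. We remove the rectangularity hypothesis. We give a product formula for the R-matrix of any two simple highest weight modules, with arbitrary complex highest weights. We determine exactly when the R-matrix degenerates to the permutation and so yields a nearest-neighbour Hamiltonian. This holds for all finite-dimensional modules and all unitary highest weight modules, but fails for some modules of gl(4). Whenever it holds, we express the first L local charges of the chain of length L through Q-operators and deduce the energy formula.

## 1. Introduction

### 1.1 Setting

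Let $E_{ab}$ be the standard generators of $\mathfrak{gl}_n$. For $\lambda\in\mathbb C^n$, let $M_\lambda$ be the Verma module and $V_\lambda$ its simple quotient. We write $v$ for the highest vector, and $v^*$ for the functional with $v^*(v)=1$ that kills the other weight spaces. Adding $z$ to every entry of $\lambda$ gives a weight $\lambda+z$, and we identify $V_{\lambda+z}$ with $V_\lambda$ as a vector space.

A *chain* is a tensor product of $L$ highest weight modules. The Yangian $Y(\mathfrak{gl}_n)$ acts on it through the matrix
$$t(u)=t_1(u)\cdots t_L(u),\qquad t_j(u)_{ab}=u\delta_{ab}+E^{(j)}_{ab}.$$
The R-matrix on $V_\lambda\otimes V_\mu$ is the unique solution, rational in $z$ on each weight space, of
$$R(z)\,t_1(u+z)\,t_2(u)=t_2(u)\,t_1(u+z)\,R(z),\qquad R(z)(v\otimes v)=v\otimes v .$$
It commutes with $\mathfrak{gl}_n$.

Call $\lambda$ *admissible* if, for $\mu=\lambda$, the R-matrix has no pole at $0$ and $R(0)$ is the permutation $P$. In that case
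$$R(z)=P\,(1+z\mathcal H+\cdots),$$
and $\mathcal H$ is the nearest-neighbour Hamiltonian density.

### 1.2 Previous results

**Formulas.** In [FLMS], $R(z)$ and $\mathcal H$ are expressed by gamma and digamma functions when $\lambda=\mu$ is a generalized rectangular weight. Derkachov and Manashov [DM] factorized the R-matrix for generic weights. Zhang [Z2] expressed the unitriangular factors of the R-matrix through Theta series when one module is finite-dimensional, using polynomials that annihilate the Drinfeld currents on that module. Milot [Mi] computed the Theta series in type A.

**Admissibility.** For finite-dimensional $V_\lambda$, the square $V_\lambda\otimes V_\lambda$ is a simple Yangian module [Mo1, NT], and this implies admissibility. For infinite-dimensional modules, sufficient conditions for simplicity of tensor products are given in [FRZ].

**Energies.** The energy formula is stated without a general proof in [FLMS, §3.4]. Frassek and Meneghelli [FM] derived it from Q-operators for generalized rectangular weights. On Bethe vectors, the eigenvalues of the related qKZ operators were computed by Tarasov and Varchenko [TV].

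### 1.3 Results

For $1\le k<n$, define an operator $S_k(x)$ on $V_\lambda$, polynomial in $x$, as follows. Where the upper left $\mathfrak{gl}_k$ acts with highest weight $\nu$, put
$$S_k(x)=\prod_{i=1}^k\frac{\Gamma(x-\nu_i+i-k)}{\Gamma(x-\lambda_i+i-k)}.\tag{1}$$
This is the gamma factor of the Lax operators of [FLMS]. Section 2 gives a definition that also covers non-semisimple restrictions and arbitrary chains.

**Theorem A.** *Let $\lambda,\mu\in\mathbb C^n$ be arbitrary. For $w\in V_\mu$,*
$$R(z)(v\otimes w)=\prod_{k=1}^{n-1}\Big[\big(1\otimes S_k(\lambda_k+z)\big)\,e^{-\sum_{i\le k<p}E_{pi}\otimes E_{ip}}\,\big(S_k(\lambda_k)\otimes1\big)\Big]\Big(v\otimes\prod_{k=1}^{n-1}S_k(\lambda_{k+1}+z)^{-1}w\Big).\tag{2}$$
*The bracketed factors commute. The operator $D(z)w=(v^*\otimes1)R(z)(v\otimes w)$ equals*
$$D(z)=\prod_{k=1}^{n-1}S_k(\lambda_k+z)\,S_k(\lambda_{k+1}+z)^{-1}.\tag{3}$$

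Formula (2) determines all of $R$. Indeed, for $f\in\mathfrak n_-$,
$$R(f\xi\otimes w)=(f\otimes1+1\otimes f)R(\xi\otimes w)-R(\xi\otimes fw).$$
Formulas of type (3) are known from [FH, HZ]. The new statement is (2), which has $n-1$ factors and no restriction on the weights.

Let $\mathfrak n_+$ act on operators from the right by $Y\triangleleft e=[Y,e]$, and extend this action to $U(\mathfrak n_+)$. Choose a weight basis $\xi_\beta$ of $V_\lambda$ and elements $u_\beta\in U(\mathfrak n_+)$ such that the functionals $v^*u_\beta$ form the dual basis.

**Corollary A′.** *If $\lambda$ is admissible and $h=D'(0)$, then*
$$\mathcal H(v\otimes w)=\sum_\beta (h\triangleleft u_\beta)\,w\otimes\xi_\beta .$$
*If $V_\lambda$ is finite-dimensional, then $\lambda$ is admissible and $h$ is diagonal in the Gelfand–Tsetlin basis. On the pattern with rows $\nu^{(k)}$ its eigenvalue is*
$$\frac{d}{dz}\Big|_{z=0}\ \prod_{k=1}^{n-1}\ \prod_{c=\lambda_{k+1}}^{\lambda_k-1}\ \prod_{i=1}^k\frac{z+c-\nu^{(k)}_i+i-k}{z+c-\lambda_i+i-k}.\tag{4}$$

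For example, take the non-rectangular weight $\lambda=(2,1,0)$. Then $h$ equals $-1,-1,1,-\frac23,\frac23$ on the patterns $(2,1|1)$, $(2,0|2)$, $(2,0|0)$, $(1,1|1)$, $(1,0|0)$, and vanishes on the other three.

Next put $\ell_i=\lambda_i-i+1$. With $e_{ij}$ the matrix units, define the matrix Lie algebras
$$\mathfrak b_\lambda=\operatorname{span}\{e_{ij}: i\le j,\ \ell_i-\ell_j\in\mathbb Z_{\ge0}\},\qquad \mathfrak n_\lambda=\operatorname{span}\{e_{ij}: i<j,\ \ell_i-\ell_j\in\mathbb Z_{>0}\}.$$

**Theorem B.** *For every $\lambda\in\mathbb C^n$ the following are equivalent.*

1. *$\lambda$ is admissible.*
2. *$V_\lambda\otimes V_\lambda$ is a simple Yangian module.*
3. *$[\mathfrak b_\lambda,\eta]=\mathfrak n_\lambda$ for some $\eta\in\mathfrak n_\lambda$.*

*These conditions hold for every unitary highest weight module of $\mathfrak u(p,q)$. If the $\ell_i$ are distinct, they hold exactly when no subsequence of $\ell$ lying in one coset of $\mathbb Z$ has relative order $3412$ or $4231$.*

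Condition 3 is a rank computation at a generic $\eta$. It always holds for $n\le3$. It fails for $\lambda=(0,2,0,2)$ and for $\lambda=(0,-1,1,0)$.

Now consider $V_\lambda^{\otimes L}$ with $\lambda$ admissible and $L\ge2$. Fix distinct nonzero twists $g_1,\dots,g_n$, and let $G$ act on the weight space $\nu$ of $V_\lambda$ by $\prod_i g_i^{\nu_i-\lambda_i}$. Put
$$H=\sum_{j<L}\mathcal H_{j,j+1}+G_L^{-1}\mathcal H_{L,1}G_L,\qquad T(z)=\operatorname{tr}_0\,G_0R_{0L}(z)\cdots R_{01}(z).$$
If $\dim V_\lambda=\infty$, the trace is a formal series in the ratios $g_{i+1}/g_i$. We will see that modulo $z^L$ it is a finite sum on each weight space.

For fixed $k$, let $\alpha=(i,p)$ run over the pairs with $i\le k<p$. Put
$$E_\alpha=E_{ip},\qquad F_\alpha=E_{pi},\qquad \gamma_\alpha=g_p/g_i,\qquad c_\alpha=\gamma_\alpha/(\gamma_\alpha-1).$$
On any chain define, in multi-index notation,
$$Q_k(x)=\langle S_k(x)\rangle,\qquad \langle Y\rangle=\sum_m\frac{c^m}{m!}\,F^m\,Y\,E^m .\tag{5}$$
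Up to a scalar factor, this is the operator $\mathbf Q_{\{k+1,\dots,n\}}(x-k/2)$ of [FLMS]; see §5.1. Let $\mathcal K=\{k:\lambda_k\ne\lambda_{k+1}\}$.

**Theorem C.** *For every admissible $\lambda$, we have $T(z)=T(0)(1+zH+\cdots)$ with $T(0)$ invertible, and*
$$T(z)\prod_{k\in\mathcal K}Q_k(\lambda_{k+1}+z)\equiv\prod_{k\in\mathcal K}Q_k(\lambda_k+z)\pmod{z^L}.\tag{6}$$
*Let $\psi$ be a weight vector with $Q_k(x)\psi=q_k(x)\psi$ for $k\in\mathcal K$. Put $o=\sum_{k\in\mathcal K}\operatorname{ord}_{x=\lambda_{k+1}}q_k$. If $o\le L-2$, then $H\psi=\mathcal E\psi$ with*
$$\mathcal E=\sum_{k\in\mathcal K}\ \sum_{q_k(r)=0}\Big(\frac1{r-\lambda_{k+1}}-\frac1{r-\lambda_k}\Big).\tag{7}$$
*Roots are counted with multiplicity, and fractions with zero denominator are omitted.*

The case $o=0$ proves the energy formula of [FLMS] whenever its terms are finite. The cases $0<o\le L-2$ extend it to singular Bethe roots. No Bethe vectors or diagonalizability assumptions are used. The modulus $z^L$ is optimal: for spin $\frac12$, on the highest vector, $Q_1=1$ and $T(z)=1+(g_2/g_1)z^L/(z-1)^L$.

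Theorems A and C and Corollary A′ use only standard facts about Yangians and highest weight modules. For $2\Leftrightarrow3$ in Theorem B, our contribution is a reduction to theorems of Lapid and Mínguez on $p$-adic groups. We use [LM1] when the $\ell_i$ are distinct and the recent preprint [LM2] in general.

## 2. The operators $S_k$

"Generic" means outside a countable union of proper hypersurfaces. A *generic Verma chain* is a tensor product of Verma modules with generic highest weights. Identifying Verma modules with $U(\mathfrak n_-)$ makes the Yangian action polynomial in the weights.

**Lemma 1.** *Shift the highest weights of the factors of a chain by generic numbers $\theta_j$. The chain is then generated by its highest vector, and it is simple if all its factors are simple.*

*Proof.* Replace $\theta$ by $s\theta$ and let $s\to\infty$. Then
$$s\Big(\frac{t(su)}{\prod_j s(u+\theta_j)}-1\Big)\longrightarrow\sum_j\frac{E^{(j)}}{u+\theta_j}.$$
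For distinct $\theta_j$ these limits span $\mathfrak{gl}_n^{\oplus L}$, and both claims hold for that algebra. Being generated from the highest vector is an open condition on each weight space. So is being separated by the translates of $v^*$. ∎

Consequently, generic chains of simple modules that differ only in the order of their factors are isomorphic. The isomorphism fixing the highest vector is unique. For chains $X$ and $W$, we write $R_{XW}$ for the normalized operator with $R_{XW}t_Xt_W=t_Wt_XR_{XW}$.

Let $A_k(u)$ be the quantum determinant of the upper left $k\times k$ block of $t(u)$. Let $d_k$ be the highest eigenvalue of $E_{11}+\dots+E_{kk}$ minus that operator. We use the following facts [Mo2, Ch. 1].

- All the $A_k(u)$ commute.
- On a single factor, $A_k(u)$ acts by $\prod_{i\le k}(u+\nu_i-i+1)$ on a $\mathfrak{gl}_k$-module of highest weight $\nu$.
- On $W_1\otimes W_2$, it equals $A_k(u)\otimes A_k(u)$ plus terms that lower $d_k$ on $W_1$.

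Let $a_k(x)$ be $A_k(k-1-x)$ divided by its eigenvalue on the highest vector. Then $a_k(x)=1+d_k/x+O(x^{-2})$. On a weight space with $d_k=d$, define $S_k(x)=x^d+s_1x^{d-1}+\cdots$ by
$$S_k(x+1)=a_k(x)S_k(x).$$
The coefficient of $x^{d-j-1}$ expresses $js_j$ through the earlier coefficients. So there is a unique formal solution, and each $s_j$ is a polynomial in the coefficients of $a_k$.

It follows that the $S_k(x)$ commute, preserve Yangian submodules, depend polynomially on the weights, and agree with (1). They are intertwined by every map that respects highest vectors and intertwines $t(u)$ up to a scalar factor.

Let $\mathsf A,\mathsf E,\mathsf F$ be the upper left, upper right and lower left blocks of the matrix $(E_{ab})$, with $\mathsf A$ of size $k\times k$.

**Lemma 2.** *Consider a generic Verma module, or a highest weight module on which $\mathfrak{gl}_k$ acts locally finitely. Let $X$ be a column and $Y$ a row of operators with $[E_{ij},X_l]=\delta_{jl}X_i$ and $[E_{ij},Y_l]=-\delta_{il}Y_j$ for $i,j,l\le k$. Then*
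$$XS_k(x)=S_k(x)(x-\mathsf A)X,\qquad S_k(x)Y=Y(x-\mathsf A)S_k(x).$$

*Proof* (compare [FLMS, §2.2]). The module is semisimple over $\mathfrak{gl}_k$, and $X$ is a sum of components that raise one entry $\nu_i$ of the highest weight by $1$. Put $C=\sum_{i,j\le k}E_{ij}E_{ji}$. Its eigenvalue is $\sum_i\nu_i(\nu_i+k+1-2i)$, and $[C,X]=2\mathsf AX-kX$.

On the component raising $\nu_i$, the operator $x-\mathsf A$ therefore acts by $x-\nu_i-1+i-k$. This is the ratio of the values of (1) before and after raising. The second identity follows in the same way from $[C,Y]=kY-2Y\mathsf A$. ∎

Put
$$\mathsf M(\mathsf E)=\begin{pmatrix}1&-\mathsf E\\0&u+x\end{pmatrix},\qquad \mathsf N(\mathsf F)=\begin{pmatrix}1&0\\-\mathsf F&u+x\end{pmatrix},\qquad\Theta=\exp\Big(-\sum_\alpha E_\alpha\otimes F_\alpha\Big).$$

**Lemma 3.** *On every chain, $S=S_k(x)$ is polynomial in $x$, and*
$$S\,t(u)\,\mathsf M(\mathsf E)=\mathsf N(\mathsf F)\,t(u)\,S.\tag{8}$$
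*On a tensor product $W_1\otimes W_2$ of chains,*
$$S=(S\otimes1)\,\Theta\,(1\otimes S).\tag{9}$$

Formula (9) is the Theta series factorization of [Z1, Mi]. We prove it in our conventions.

*Proof.* By specialization and passage to quotients, it suffices to treat generic Verma chains.

For one factor, the off-diagonal blocks of (8) are Lemma 2. The diagonal blocks hold because $S$ is a function of the centre of $U(\mathfrak{gl}_k)$. It therefore commutes with $\mathfrak{gl}_k\oplus\mathfrak{gl}_{n-k}$ and with the $\mathfrak{gl}_k$-invariant entries of $\mathsf F\mathsf E$.

Assume the lemma for $W_1$ and $W_2$. Let $\tilde S=S^{(1)}\Theta S^{(2)}$ be the right side of (9). Write $U_+(Y)$ and $U_-(Y)$ for the upper and lower block unitriangular matrices with off-diagonal block $Y$. From $[E_{ab},t]=e_{ba}t-te_{ba}$ we get
$$\Theta t_1\Theta^{-1}=U_-(-\mathsf F_2)\,t_1\,U_-(\mathsf F_2),\qquad\Theta t_2\Theta^{-1}=U_+(-\mathsf E_1)\,t_2\,U_+(\mathsf E_1).$$
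Also $U_-(\mathsf F_2)\mathsf N(\mathsf F_2)U_+(-\mathsf E_1)=\mathsf M(\mathsf E_1)$. Therefore
$$\begin{aligned}\tilde S\,t_1t_2\,\mathsf M(\mathsf E_1+\mathsf E_2)&=S^{(1)}\Theta\,t_1\mathsf N(\mathsf F_2)\,t_2\,U_+(-\mathsf E_1)S^{(2)}\\&=S^{(1)}U_-(-\mathsf F_2)\,t_1\mathsf M(\mathsf E_1)\,t_2\,\Theta S^{(2)}\\&=\mathsf N(\mathsf F_1+\mathsf F_2)\,t_1t_2\,\tilde S .\end{aligned}$$
So $\tilde S$ satisfies (8). By the upper left block, it commutes with $A_k(u)$.

Grade $W_1\otimes W_2$ by $d_k$ on $W_1$. Both $S$ and $\tilde S$ are triangular with diagonal part $S\otimes S$. On a diagonal block, an eigenvalue of $a_k$ determines the product $s^{(1)}s^{(2)}$ of the corresponding eigenvalues of $S^{(1)}$ and $S^{(2)}$. It then determines $\deg s^{(1)}$, because the roots coming from $W_1$ and from $W_2$ lie in different cosets of $\mathbb Z$.

Hence distinct diagonal blocks of $A_k$ have disjoint spectra. The strictly triangular operator $S-\tilde S$ commutes with $A_k$, so it is zero. ∎

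A generic Verma module has a Gelfand–Tsetlin basis, indexed by rows $\nu^{(k)}$ with $\nu^{(n)}=\lambda$ and $\nu_i^{(k+1)}-\nu_i^{(k)}\in\mathbb Z_{\ge0}$. By (1) and (9), the operators $S_1,\dots,S_{n-1}$ have simple joint spectrum on every generic Verma chain.

## 3. Proof of Theorem A and Corollary A′

We prove (2) and (3) with $V_\mu$ replaced by any chain $W$ of simple modules, and with $R=R_{0L}\cdots R_{01}$. First let $M_\lambda\otimes W$ be a generic Verma chain, and absorb $z$ into $\lambda$.

Write $\Delta S_k$ for the operator (9). Write
$$\Delta^{op}S_k=(1\otimes S_k)\,e^{-\sum_\alpha F_\alpha\otimes E_\alpha}\,(S_k\otimes1)$$
for the operator belonging to the opposite order of factors. Then
$$R\,\Delta S_k=\Delta^{op}S_k\,R,\qquad\Delta S_k(v\otimes w)=v\otimes S_kw,\qquad(v^*\otimes1)\Delta^{op}S_k=S_k(v^*\otimes1).\tag{10}$$
So $D$ commutes with all the $S_k$. For a joint eigenvector $w\in W$, write $S_k(x)w=s_{k,w}(x)w$ and $Dw=D_ww$.

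**Step 1: removing one root.** Let $B(u)$ be the upper right block of $t(u)$. If $\mathfrak n_+w=0$, then (8) gives
$$(u+x)S_k(x)B(u)w=s_{k,w}(x)B(u)w .$$
Comparing degrees in $u$ gives $B(u)w=0$, for every $k$. As $W$ is simple, $w$ is then the highest vector.

For any other joint eigenvector $w$, there is thus a $k$ such that $ew\neq0$, where $e=E_{k,k+1}$. Choose a joint eigenvector $w'$ that occurs in $ew$ with coefficient $\varepsilon\ne0$.

The coefficient of $u^{L-1}$ in the upper right block of (8) gives $eS_k(x)=S_k(x)(xe+Y)$, with $Y$ independent of $x$. Hence
$$s_{k,w}(x)=(x-r)\,s_{k,w'}(x)$$
for some $r$. For $j\ne k$, the operator $e$ commutes with $A_j(u)$, so $s_{j,w}=s_{j,w'}$.

**Step 2: proof of (3).** Put $f=E_{k+1,k}$, and write
$$R(v\otimes w)=D_w\,v\otimes w+fv\otimes w_1+\cdots,$$
where the omitted terms have other weights in the first factor. Let $\kappa$ be the coefficient of $w'$ in $w_1$.

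By (10), this vector is an eigenvector of $\Delta^{op}S_k(x)$ with eigenvalue $s_{k,w}(x)$. Since $S_k(x)fv=(x-\lambda_k)fv$, its component along $fv$ gives
$$S_k(x)\big[(x-\lambda_k)w_1-D_w\,ew\big]=s_{k,w}(x)\,w_1 .$$
Taking the coefficient of $w'$ gives $(r-\lambda_k)\kappa=D_w\varepsilon$.

Invariance of $R$ under $e$ gives $D_w\varepsilon+(\lambda_k-\lambda_{k+1})\kappa=D_{w'}\varepsilon$. Therefore
$$D_w=D_{w'}\,\frac{\lambda_k-r}{\lambda_{k+1}-r}.$$
Induction on the depth of $w$ proves (3).

**Step 3: proof of (2).** Put $S^+=\prod_kS_k(\lambda_k)$ and $S^-=\prod_kS_k(\lambda_{k+1})$. Every pattern of $M_\lambda$ other than the highest has $\nu^{(k)}_k<\lambda_k$ for some $k$. By (1), $S^+$ acts on $M_\lambda$ as the projector onto $v$.

Thus $\Delta S^+$ has only the eigenvalue $0$ on $(M_\lambda\otimes W)/(v\otimes W)$. It is diagonalizable, so its image lies in $v\otimes W$. By (10), for every $w\in W$ there is a $\tilde w$ with
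$$\Delta^{op}S^+(v\otimes w)=R(v\otimes\tilde w).$$
Applying $v^*\otimes1$ gives $S^+w=D\tilde w$. Since $S^+$ is invertible on $W$, formula (3) gives $\tilde w=S^-w$. This is (2). Its bracketed factors are the commuting operators $\Delta^{op}S_k(\lambda_k)$.

**Step 4: arbitrary weights.** The module $M_\lambda\otimes W$ is freely generated over $U(\mathfrak n_-)$ by $v\otimes W$. By (2), $R$ is therefore rational in all the weights, and its only denominators come from $S_k(\lambda_{k+1}+z)|_W$. For arbitrary fixed weights these operators are invertible when $z$ is generic. So the intertwining property, (2) and (3) hold for all Verma modules.

By Lemma 1, for generic $z$ the module $V_{\lambda+z}\otimes V_\mu$ is the unique simple quotient of $M_{\lambda+z}\otimes M_\mu$, and likewise in the opposite order. Hence each $R_{0j}$ descends to the simple quotients, and so do both formulas. ∎

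**Proof of Corollary A′.** Invariance under $\mathfrak n_+$ gives
$$R(z)(v\otimes w)=\sum_\beta\xi_\beta\otimes(D(z)\triangleleft u_\beta)\,w.\tag{11}$$
Differentiating at $0$ and applying $P$ proves the first claim.

If $V_\lambda$ is finite-dimensional, (1) and (3) show that the eigenvalues of $D(z)$ are the products in (4). Their denominators are negative at $z=0$.

For a pattern other than the highest, take the largest $k$ with $\nu_k^{(k)}<\lambda_k$. Interlacing gives $\nu^{(k)}_k\ge\nu_{k+1}^{(k+1)}=\lambda_{k+1}$. So the factor with $i=k$ and $c=\nu_k^{(k)}$ occurs, and it vanishes at $z=0$.

Hence $D(0)$ is the projector onto $v$, which is also $(v^*\otimes1)P(v\otimes1)$. By (11) and invariance, $R$ is regular at $0$ and $R(0)=P$. ∎

## 4. Proof of Theorem B

Write $V=V_\lambda$.

### 4.1 Conditions 1 and 2 are equivalent

This is an analogue of a result of [KKKO] on finite-dimensional modules.

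Suppose $V\otimes V$ is simple. Choose Yangian elements that, applied to $v\otimes v$, give a basis of a given weight space. For small $z$ they also give bases in $V_{\lambda+z}\otimes V_\lambda$ and in $V_\lambda\otimes V_{\lambda+z}$. The homomorphism $PR(z)$ takes the first basis to the second. So it is regular at $0$, with value $1$.

Conversely, suppose $R(0)=P$, and let $N\ne0$ be a submodule of $W=V\otimes V$. By (3), (11) and invariance, all matrix coefficients of $R_{02}(z)R_{01}(z)$ in the factor $0$ preserve $N$. As in [MT], put $z=0$. The coefficients of $P_{02}P_{01}=P_{01}P_{12}$ are the operators $(\phi\otimes1)P$, where $\phi$ is a matrix unit of $V$. Their products include all operators $\phi\otimes\phi'$. Hence $N=W$.

### 4.2 Conditions 2 and 3 are equivalent

An *array* $A$ consists of $n$ rows, each a finite multiset of complex numbers. Let $\rho(A)$ be the sequence obtained by reading the rows in order. Within a row, no entry may exceed a later one by a positive integer.

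For arrays $A,B$ with the same row lengths, let $m(A,B)$ be the following multiplicity in category $\mathcal O$ for $\mathfrak{gl}$: that of the simple module with highest weight $(\rho(B)_j+j-1)_j$ in the Verma module with highest weight $(\rho(A)_j+j-1)_j$.

In the polynomial ring $\mathbb Z[x_{i,a}:1\le i\le n,\ a\in\mathbb C]$, let $x^A$ be the monomial of $A$. Define a second basis $(b_B)$ by the unitriangular relations
$$x^A=\sum_Bm(A,B)\,b_B .$$
Regard $\ell$ as an array with one entry in each row. We compare two interpretations of $b_\ell^2$.

**The Yangian side.** On chains of two factors, the Yangian acts through the finite W-algebra of $\mathfrak{gl}_{2n}$ of Jordan type $(2^n)$. Its Verma modules $M(A)$ and their simple quotients $L(A)$ are indexed by arrays with two entries in each row. We use two results.

* **(Y1)** [BK, Ch. 6] The module $M(A)$ has finite length. Its central character is given by the multiset of entries of $A$. For any splitting of $A$ into two columns, its class in the Grothendieck group equals that of the tensor product of the two $\mathfrak{gl}_n$-Verma modules having these columns as shifted weights.
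* **(Y2)** [Lo, Theorems 4.1 and 4.3], [Ba, Theorem 6.2] We have $[M(A):L(B)]=m(A,B)$.

The labels in (Y2) need a comment (see [BG]). Losev's equivalence with Whittaker modules gives the formula up to an automorphism of the variety $(\mathbb C^2/\mathfrak S_2)^n$ of arrays. We check that this automorphism is the identity.

It preserves central characters, by [Lo, Theorem 4.1(1)]. By Galois theory it comes from the normalizer of $\mathfrak S_2^n$ in $\mathfrak S_{2n}$, so it permutes the rows. The array with rows $\{2i-1,2i\}$ has a simple Verma module on the Whittaker side. By (Y1), every nontrivial permutation of its rows has a non-simple $M(A)$. So the permutation is trivial.

Expand $[V]$ in Verma modules and apply (Y1) and (Y2). The multiplicity of $L(B)$ in $V\otimes V$ is then the coefficient of $b_B$ in $b_\ell^2$. Thus
$$V\otimes V\text{ is simple}\iff b_\ell^2\text{ is a member of the basis }(b_B).\tag{12}$$

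Multiplicities in category $\mathcal O$ factor over the cosets of $\mathbb Z$ that contain the entries [So]. Hence so do the elements $b_B$, and the right side of (12) can be checked one coset at a time. The same is true of condition 3. We may therefore assume that all $\ell_i$ are integers.

**The $p$-adic side.** For a multisegment $\mathfrak m$, let $Z(\mathfrak m)$ be Zelevinsky's irreducible representation of a $p$-adic general linear group. Under parabolic induction $\times$, the Grothendieck ring is a polynomial ring in the classes $Z([a,b])$.

Attach to $\mathfrak m$ a graded vector space with an operator $J$ of degree $1$, having one Jordan block for each segment. Call $\mathfrak m$ *rigid* if the graded automorphisms commuting with $J$ have an open orbit on the operators of degree $-1$ commuting with $J$. Equivalently, the corresponding component of Lusztig's nilpotent variety has an open orbit.

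Fix a large integer $N$. For an array $B$ with entries among the $\ell_j$, let $\mathfrak m_B$ have one segment $[a,N-i]$ for each entry $a$ in row $i$. We use three results.

* **(P1)** [AS, Su]; see [LM1, §10]. The multiplicity of $Z(\mathfrak m_B)$ in the product of the segment representations of $\mathfrak m_A$ is $m(A,B)$.
* **(P2)** [LM2, Theorem 1.1] If $\mathfrak m$ has no repeated segment, then $Z(\mathfrak m)\times Z(\mathfrak m)$ is irreducible if and only if $\mathfrak m$ is rigid.
* **(P3)** [LM1, Theorem 1.2] Let $\mathfrak m=\sum_i[a_i,b_i]$, with the $a_i$ distinct and $b_1>\dots>b_n\ge\max a_i$. Then the two conditions in (P2) are each equivalent to $(a_i)$ avoiding $3412$ and $4231$.

By (P1), the injective ring homomorphism $x_{i,a}\mapsto Z([a,N-i])$ sends $b_B$ to $Z(\mathfrak m_B)$. By (12), $V\otimes V$ is simple exactly when $Z(\mathfrak m_\ell)\times Z(\mathfrak m_\ell)$ is irreducible. The segments $[\ell_i,N-i]$ have distinct right ends, so (P2) applies for every $\lambda$. The pattern criterion follows from (P3).

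It remains to compute rigidity. Consider maps from the $i$-th Jordan block to the $j$-th that commute with $J$. Such a map is determined by the image of the generator, which has degree $\ell_i$.

- A nonzero map of degree $0$ exists exactly when $i\le j$ and $\ell_i\ge\ell_j$.
- A nonzero map of degree $-1$ exists exactly when $i<j$ and $\ell_i>\ell_j$.

Each is unique up to a scalar. As $N$ is large, they compose like matrix units. After transposition, the action in the definition of rigidity is the adjoint action of the group of $\mathfrak b_\lambda$ on $\mathfrak n_\lambda$. This action has an open orbit exactly when condition 3 holds.

### 4.3 Unitary modules

Let $V_\lambda$ be unitary for $\mathfrak u(p,q)$, with $p,q\ge1$. Then $\lambda$ is dominant for $\mathfrak{gl}_p\oplus\mathfrak{gl}_q$. Let $p'$ be the multiplicity of $\lambda_1$ in the first block, and $q'$ that of $\lambda_n$ in the second. By [EHW],
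$$\lambda_n-\lambda_1\ge n-p'-q'.$$

Let $J_1,J_2$ be the upper triangular nilpotent Jordan blocks in the two diagonal blocks. If $\lambda_n-\lambda_1\notin\mathbb Z$, then $\eta=J_1+J_2$ satisfies condition 3.

Otherwise, for $i\le p$ and $j\le q$ put $\epsilon_{ij}=e_{i,n+1-j}$ and $\sigma_{ij}=\ell_i-\ell_{n+1-j}$. Set $\epsilon_{ij}=0$ if an index is $0$. The integers $\sigma_{ij}$ strictly decrease in each index. The step from $i$ to $i+1$ is exactly $1$ if $i<p'$, and the step from $j$ to $j+1$ is exactly $1$ if $j<q'$. Also $\sigma_{11}\le p'+q'-1$. Hence $\epsilon_{ij}\in\mathfrak n_\lambda$ implies $i+j\le p'+q'$.

Let $s\ge0$ be maximal with $\epsilon_{p's}\in\mathfrak n_\lambda$, and take $\eta=J_1+J_2+\epsilon_{p's}$. Then
$$[\epsilon_{ij},\eta]=\epsilon_{i,j-1}-\epsilon_{i-1,j}.$$
Work modulo $[\mathfrak b_\lambda,\eta]$, and let $\epsilon_{ij}\in\mathfrak n_\lambda$.

- If $i<p'$, then $\epsilon_{i+1,j}\in\mathfrak b_\lambda$, so $\epsilon_{ij}\equiv\epsilon_{i+1,j-1}$.
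- If $i>p'$, then $j<q'$ and $\epsilon_{i,j+1}\in\mathfrak b_\lambda$, so $\epsilon_{ij}\equiv\epsilon_{i-1,j+1}$.

Thus $\epsilon_{ij}$ is congruent to $0$ or to some $\epsilon_{p',s-m}$ with $m\ge0$. The latter equals $-[J_2^m,\eta]$, where $J_2^0$ is the identity of the second block. So $[\mathfrak b_\lambda,\eta]$ contains the off-diagonal block of $\mathfrak n_\lambda$. It surjects onto the diagonal blocks because $J_1$ and $J_2$ are regular nilpotent. Condition 3 follows. ∎

## 5. Proof of Theorem C

We first prove an identity for inhomogeneous chains that holds for every $\lambda$. Admissibility is used only in the homogeneous limit.

### 5.1 The oscillator trace

Take oscillators with $[\mathbf a_\alpha,\bar{\mathbf a}_\beta]=\delta_{\alpha\beta}$. On any chain $W$, put
$$\mathcal L_W=e^{\sum\bar{\mathbf a}_\alpha F_\alpha}\,S_k(x)\,e^{-\sum\mathbf a_\alpha E_\alpha}.$$
For one factor this is the Lax operator of [FLMS]. Normal ordering and (9) give $\mathcal L_X\mathcal L_W=\mathcal L_{X\otimes W}$.

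Let $\mathcal D=\prod_\alpha\gamma_\alpha^{\bar{\mathbf a}_\alpha\mathbf a_\alpha}$, and assume first that all $|\gamma_\alpha|<1$. In Fock space,
$$\frac{\operatorname{tr}(\mathcal D\,\bar{\mathbf a}^m\mathbf a^{m'})}{\operatorname{tr}\mathcal D}=\delta_{mm'}\,m!\,(-c)^m .$$
So (5) equals $\operatorname{tr}(\mathcal D\mathcal L_W)/\operatorname{tr}\mathcal D$, which is the definition in [FLMS].

Let $G_X$ be the twist on $X$, normalized to fix the highest vector. Then $\mathcal D\mathcal L_X\mathcal D^{-1}=G_X\mathcal L_XG_X^{-1}$. Cyclicity of the trace gives
$$Q_k^{XW}(x)=G_X\,Q_k^{WX}(x)\,G_X^{-1},\tag{13}$$
where the superscript records the order of the factors. By rationality, (13) holds for all distinct twists.

Since $R_{XW}Q_k^{XW}=Q_k^{WX}R_{XW}$, the operator
$$K_X=G_XR_{XW}$$
commutes with every $Q_k^{XW}(x)$.

### 5.2 One rectangular factor

Let $X=X_k(a,b)$ be the parabolic Verma module induced from the character $(a^k,b^{n-k})$ of $\mathfrak{gl}_k\oplus\mathfrak{gl}_{n-k}$. It is the polynomial ring in the variables $y_\alpha=F_\alpha$. For $i,j\le k<p$, the commutation relations give
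$$E_{ij}=a\delta_{ij}-\sum_{q>k}y_{(j,q)}\partial_{(i,q)},\qquad E_{ip}=\sum_{j\le k}(E_{ij}-b\delta_{ij})\,\partial_{(j,p)} .$$
Let $\Pi$ be the projector onto $v=1$. Formula (1), and Lemma 2 applied to the derivatives, give
$$S_k(a)=\Pi,\qquad S_k(b)E_\alpha=-\partial_\alpha S_k(b).\tag{14}$$
If $a-b\notin\mathbb Z$, then $S_k(b)$ is invertible, so $X$ is simple by (14).

The next lemma is an inhomogeneous version of the shift mechanism of [FM].

**Lemma 4.** *Let $a,b$ be generic, and let $W$ be a chain of simple modules with generic shifts. Then $K_XQ_k(b)=Q_k(a)$ on $X\otimes W$.*

*Proof.* Write $R=R_{XW}$. By (3), $D=S_k(a)S_k(b)^{-1}$. By (14), $\Delta^{op}S_k(a)=\Delta^{op}S_k(a)(\Pi\otimes1)$. Applying (10) to $v\otimes D^{-1}w$ therefore gives
$$\Delta^{op}S_k(a)=R\,\big(\Pi\otimes S_k(b)\big).\tag{15}$$

We claim that
$$\big\langle\Pi\otimes S_k(b)\big\rangle=\big\langle\Delta S_k(b)\big\rangle\,G_X.\tag{16}$$
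Let $f_\alpha$ denote left multiplication by $F_\alpha$, and $e_\alpha$ right multiplication by $E_\alpha$, both applied to the operator $S_k(b)|_W$. These operations commute.

On both sides of (16), move $S_k(b)|_X$ to the right, using (14) and $\Pi=\Pi S_k(b)$. With colons denoting normal ordering, we have $\Pi={:}e^{-\sum y\partial}{:}$. It then suffices to compare
$${:}\exp\sum_\alpha\big[c(y+f)(e-\partial)-y\partial\big]{:}\qquad\text{and}\qquad{:}\exp\sum_\alpha\big[c(y+f)(e-\partial)+f\partial\big]{:}\ G_X ,$$
where every symbol in the brackets carries the index $\alpha$.

Since $G_X=\prod_\alpha\gamma^{y\partial}$, we have
$${:}\Phi(y,\partial){:}\,G_X={:}\Phi(y,\gamma\partial)\,e^{\sum(\gamma-1)y\partial}{:}\,.$$
Using $(1-c)\gamma=-c$, both exponents become
$$\sum_\alpha\big[c(y+f)e-(c+1)y\partial-cf\partial\big].$$
This proves (16).

The operator $R$ commutes with $\mathfrak{gl}_n$, so (15) and (16) give $Q_k^{WX}(a)=R\,Q_k^{XW}(b)\,G_X$. Now apply (13). ∎

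### 5.3 An arbitrary factor

**Lemma 5.** *Let $\lambda\in\mathbb C^n$ be arbitrary, and let $W$ be a chain of simple modules with generic shifts. On $V_\lambda\otimes W$,*
$$K_{V_\lambda}\prod_{k\in\mathcal K}Q_k(\lambda_{k+1})=\prod_{k\in\mathcal K}Q_k(\lambda_k).\tag{17}$$

*Proof.* The case $\mathcal K=\varnothing$ is trivial. Write $\mathcal K=\{k_1<\dots<k_m\}$. Put $X_j=X_{k_j}(a_j,b_j)$ with generic parameters, and $Z=X_1\otimes\dots\otimes X_m$. We first show by induction on $m$ that, on $Z\otimes W$,
$$K_Z\prod_jQ_{k_j}(b_j)=\prod_jQ_{k_j}(a_j).\tag{18}$$

Write $Z=X\otimes Y$ with $X=X_1$. Use $R_{XY}$ to transport the identity for $Y$ from $Y\otimes X\otimes W$ to $X\otimes Y\otimes W$. Since $R_{YX}R_{XY}=1$, the operator $K_Y=G_YR_{YW}R_{YX}$ becomes
$$K'=R_{XY}^{-1}G_YR_{YW}.$$
It commutes with all the Q-operators. With $K_X=G_XR_{XW}R_{XY}$ we get
$$K_XK'=G_XG_YR_{XW}R_{YW}=K_Z.$$
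Together with Lemma 4 for $X$, this proves (18).

Now specialize $a_j=\lambda_{k_j}$ and $b_j=\lambda_{k_j+1}$, so that $b_j=a_{j+1}$. By (2), the operators $R_{X_jW}$ have no pole there, because the shifts in $W$ are generic. So (18) persists. For the same reason, $R_{M_\lambda W}$ is defined.

We next map $M_\lambda$ into $Z$. For two factors and any scalar $b$,
$$(u+E^{(1)})(u+E^{(2)})=(u+b)(u+E^{(1)}+E^{(2)}-b)+(E^{(1)}-b)(E^{(2)}-b).$$
Take the factors $X_1,X_2$ and $b=b_1$. The entries of the last term are
$$\sum_l(E_{il}-b\delta_{il})\otimes(E_{lj}-b\delta_{lj}).$$
They kill $v\otimes v$: the first factor vanishes on $v$ for $l>k_1$, and the second for $l\le k_1$. Their span is stable under commutators with $\mathfrak{gl}_n$, so they kill all of $U(\mathfrak{gl}_n)(v\otimes v)$. Up to the scalar $u+b$, this subspace is thus a chain with one factor.

Repeat the argument with this subspace and $X_3$, and so on. We obtain a map $\iota:M_\lambda\to Z$ that respects highest vectors and intertwines $t(u)$ up to a scalar.

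The map $\iota\otimes1$ intertwines the Q-operators and the twists. It also intertwines the R-matrices, because $M_\lambda\otimes W$ is generated by its highest vector. By (18), the difference of the two sides of (17) on $M_\lambda\otimes W$ has image in $(\ker\iota)\otimes W$. Since $\ker\iota$ is a proper submodule of $M_\lambda$, the difference vanishes on $V_\lambda\otimes W$. ∎

### 5.4 The homogeneous limit

Let $\lambda$ be admissible. On $V_{\lambda+\theta_1}\otimes\dots\otimes V_{\lambda+\theta_L}$, put
$$T(z;\theta)=\operatorname{tr}_0G_0R_{0L}(z-\theta_L)\cdots R_{01}(z-\theta_1),$$
$$\Omega(z;\theta)=T(z;\theta)\prod_{k\in\mathcal K}Q_k(\lambda_{k+1}+z)-\prod_{k\in\mathcal K}Q_k(\lambda_k+z).$$
Fix a weight space and expand in the ratios $g_{i+1}/g_i$. Each coefficient involves finitely many weight spaces of the factor $0$. It is therefore holomorphic near $z=\theta=0$.

Write $R_{ji}=R_{ji}(\theta_j-\theta_i)$. Since $R(0)=P$,
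$$T(\theta_j;\theta)=R_{j,j-1}\cdots R_{j1}\,G_j\,R_{jL}\cdots R_{j,j+1}.$$
This is the operator $K_{V_{\lambda+\theta_j}}$ of the chain with the $j$-th factor moved to the front, transported by the intertwiner $R_{j,j-1}\cdots R_{j1}$.

Lemma 5 gives $\Omega(\theta_j;\theta)=0$ for generic $\theta$, and hence identically. Each coefficient of $\Omega$ is therefore divisible by $\prod_j(z-\theta_j)$. Setting $\theta=0$ proves (6) as an identity of series in the twists.

In the coefficient of $z^m$ in $T(z)$ with $m<L$, every term contains an undifferentiated factor $P_{0j}$. On a fixed weight space of the chain, this bounds the weights of the factor $0$ that contribute. So these coefficients are polynomials in the twist ratios, and (6) holds for all distinct nonzero twists.

The operator $T(0)=P_{L,L-1}\cdots P_{L1}G_L$ is invertible. For $j\ge2$, differentiating $R_{0j}$ contributes $T(0)\mathcal H_{j-1,j}$, because $\mathcal H_{0j}P_{0,j-1}=P_{0,j-1}\mathcal H_{j-1,j}$. For $j=1$ it contributes
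$$P_{L,L-1}\cdots P_{L1}\mathcal H_{L,1}G_L=T(0)\,G_L^{-1}\mathcal H_{L,1}G_L .$$
Thus $T'(0)=T(0)H$.

Finally, apply (6) to $\psi$. By (5) the $q_k$ are monic polynomials. Divide by $\prod_kq_k(\lambda_{k+1}+z)$, which vanishes to order $o$ at $z=0$. This gives
$$T(z)\psi\equiv\Lambda(z)\psi\pmod{z^{L-o}},\qquad\Lambda(z)=\prod_{k\in\mathcal K}\frac{q_k(\lambda_k+z)}{q_k(\lambda_{k+1}+z)} .$$
Suppose $L-o\ge2$. Since $T(0)$ is invertible, $\Lambda$ is regular and nonzero at $0$, and $H\psi=(\Lambda'(0)/\Lambda(0))\psi$. The factors $z$ in the numerator and denominator of $\Lambda$ cancel. The logarithmic derivative of the remaining factors is (7). ∎
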